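\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstr}{\mathrm{C}^*_r}
\newcommand{\cstf}{\mathrm{C}^*_{\mathrm{fin}}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
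\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal ghost projections]{Universal ghost projections in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a uniformly locally finite metric space $Y$ and a ghost projection $q\in\cstu(Y)$ such that every separable unital \cstar-algebra is a quotient of $q\cstu(Y)q$. In particular, the ideal lattice of every separable \cstar-algebra occurs inside the ghost ideal of one uniform Roe algebra. As an application, we obtain a finitely generated group whose reduced \cstar-algebra has every separable \cstar-algebra as a subquotient, up to stable isomorphism. We also prove that projections in uniform Roe algebras always have uniformly approximable subprojections of rank one. This answers a question of Braga, Farah, and Vignati.
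\end{abstract}
\maketitle

\section{Introduction}\label{S.Intro}

The uniform Roe algebra $\cstu(X)$ of a uniformly locally finite metric space $X$ is the norm closure of the operators of finite propagation on $\ell_2(X)$ (see \S\ref{S.Prelim} for definitions). If $X$ has Yu's property A, this algebra is tame: it is nuclear \cite{STY}, its ghost operators are compact \cite{RW}, and each of its ideals is determined by its intersection with $\ell_\infty(X)$ \cite{CW05}. Without property A there are noncompact ghosts, and they account for many of the difficulties of the subject. Ghost projections yield counterexamples to the coarse Baum--Connes conjecture \cite{HLS}. They had to be restricted by hypothesis in the rigidity theorems which preceded \cite{BBFKVW}. Ghosts are also the obstacle to classifying the ideals of $\cstu(X)$, a program begun in \cite{CW04} and continued in \cite{WZ,GQW}.

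This paper is about the internal structure of a ghost projection $p$, that is, about the corner $p\cstu(X)p$. Call $p$ a \emph{block projection} if $p=\sum_n\chi_{X_n}p\chi_{X_n}$ for a sequence of disjoint finite sets $X_n\subseteq X$, and \emph{block-rank-one} if all the summands have rank one. The standard example is the averaging projection of a sequence of expanders, whose corner is just $\ell_\infty+\cK(\ell_2)$. Two conditions from the rigidity literature \cite{BF,LSZ} are the following.
\begin{enumerate}
\item[(I)] Every ghost block projection in $\cstu(X)$ is compact.
\item[(II)] No ghost projection in $\cstu(X)$ is block-rank-one.
\end{enumerate}
Braga, Farah, and Vignati characterized each of them by a form of operator norm localization \cite[Theorems 1.3 and 1.4]{BFV}. They then asked whether blocks of higher rank can always be cut down to rank one inside $\cstu(X)$ \cite[Question 6.1]{BFV}. Li, Zhang, and Zhu \cite{LZZ} recently settled the case of bounded rank: such a block projection is a finite sum of projections with blocks of rank at most one.

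Our main result is that, once the ranks are unbounded, a ghost corner can carry the whole complexity of separable \cstar-algebras.

\begin{definition}\label{D.Universal}
A projection $q$ in a \cstar-algebra $B$ is \emph{universal} if every separable unital \cstar-algebra is a quotient of $qBq$.
\end{definition}

\begin{theorem}\label{T.Universal}
There is a coarse disjoint union $Y$ of finite graphs of bounded degree such that $\cstu(Y)$ contains a universal ghost block projection.
\end{theorem}

Separability cannot be dropped here (Proposition \ref{P.Nonsep}). Our second result shows that, however complicated the corner is, it always contains the simplest kind of projection.

\begin{theorem}\label{T.RankOne}
Let $X$ be a uniformly locally finite metric space. Let $(p_n)_n$ be pairwise orthogonal nonzero projections, of arbitrary ranks, such that $\sum_{n\in M}p_n\in\cstu(X)$ for all $M\subseteq\N$. Then there are rank-one projections $q_n\leq p_n$ such that $\sum_{n\in M}q_n\in\cstu(X)$ for all $M\subseteq\N$.
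\end{theorem}

This answers both parts of \cite[Question 6.1]{BFV} positively. As noted there, the equivalence of (I) and (II) follows. The theorem is sharp in the sense that one cannot ask for $q_n$ and $p_n-q_n$ both to have large rank (Proposition \ref{P.Indecomposable}).

\subsection{Application to ideals and representations}
Wang and Zhang \cite{WZ} proposed a description of all ideals of $\cstu(X)$ in terms of invariant open subsets of $\beta X$. Guo, Qian, and Wang \cite{GQW} disproved it, using the growth of ranks to detect further ideals of ghosts. Theorem \ref{T.Universal} shows that any general classification would have to include the ideal theory of all separable \cstar-algebras.

\begin{corollary}\label{C.Ideals}
Let $Y$ be as in Theorem \ref{T.Universal}.
\begin{enumerate}
\item Every separable \cstar-algebra $A$ is isomorphic to a full hereditary subalgebra of $J'/J$, for some ideals $J\subseteq J'$ of $\cstu(Y)$ consisting of ghosts. In particular, the ideals between $J$ and $J'$ form a lattice isomorphic to the ideal lattice of $A$.
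\item Every von Neumann algebra with separable predual is isomorphic to a corner of $\rho(\cstu(Y))''$ for some representation $\rho$.
\item $\cstu(Y)$ does not have Kirchberg's QWEP.
\end{enumerate}
\end{corollary}

\subsection{Application to group \cstar-algebras}
The graphs in Theorem \ref{T.Universal} can be placed inside a Cayley graph. This gives a result whose statement involves no coarse geometry.

\begin{theorem}\label{T.Group}
There is a finitely generated group $\Gamma$ with the following properties.
\begin{enumerate}
\item Every separable \cstar-algebra is stably isomorphic to $J'/J$ for some ideals $J\subseteq J'$ of the reduced group \cstar-algebra $\cstr(\Gamma)$.
\item Every properly infinite von Neumann algebra with separable predual is isomorphic to $\rho(\Gamma)''$ for some unitary representation $\rho$ weakly contained in the regular representation.
\end{enumerate}
\end{theorem}

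For the full \cstar-algebra of a free group such statements are elementary. For reduced algebras, (1) fails for every exact group, since exactness passes to subalgebras and quotients.

\subsection{Relation with embedding results}
The closest earlier work concerns subalgebras. Manuilov \cite{Man} observed that full \cstar-algebras of free groups embed into the closure of the uniformly sparse matrices. Ozawa \cite{Oz25} proved that $\prod_n\mathrm M_n(\C)$ embeds into the uniform Roe algebra of no uniformly locally finite metric space. Nishikawa \cite{Nis} proved that it does embed if general coarse spaces are allowed, and that every separable quasidiagonal \cstar-algebra embeds into a uniform Roe algebra. He isolates the linear functions on a discretized Gaussian space by means of the Ornstein--Uhlenbeck semigroup and expanders. Our Lemma \ref{L.Projection} is the analogous device on the discrete cube.

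An embedding gives no information on the ideals of the ambient algebra. The new point in \S\ref{S.Universal} is to build the space so that the compression of \emph{every} operator of finite propagation can be computed, up to an error of bounded Hilbert--Schmidt norm. Theorem \ref{T.RankOne} has an independent, variational proof, given in \S\ref{S.RankOne}. We do not settle whether every separable \cstar-algebra embeds into a uniform Roe algebra; see \S\ref{S.Question}.

\section{Preliminaries}\label{S.Prelim}

\subsection{Uniform Roe algebras}
Ideals are closed and two-sided, and infinite sums of projections converge strongly. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_{\HS}$, and $\E$ applied to a function on a finite set denotes its uniform average.

A metric space $X$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if $\beta(r)=\sup_x|B(x,r)|$ is finite for all $r$, where $B(x,r)$ is the closed ball. For $a\in\cB(\ell_2(X))$ write $a(x,y)=\langle a\delta_y,\delta_x\rangle$. We say that $a$ has \emph{propagation at most $r$} if $a(x,y)=0$ whenever $d(x,y)>r$. In that case the Schur test gives
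\begin{equation}\label{E.Schur}
\|a\|\leq\beta(r)\sup_{x,y}|a(x,y)|,
\end{equation}
and the same holds for matrices with operator entries. The \emph{uniform Roe algebra} $\cstu(X)$ is the norm closure of the operators of finite propagation. It contains the diagonal algebra $\ell_\infty(X)$, and $\chi_A$ denotes the projection onto $\ell_2(A)$. An operator in $\cstu(X)$ is a \emph{ghost} if its matrix belongs to $c_0(X\times X)$. The ghosts form an ideal.

A \emph{coarse disjoint union} of finite connected graphs $Y_n$ is $Y=\bigsqcup_nY_n$, with a metric that restricts to the path metric on each $Y_n$ and satisfies $d(Y_n,Y\setminus Y_n)\to\infty$. For $a\in\cstu(Y)$ we then have $\|\chi_{Y_n}a(1-\chi_{Y_n})\|\to0$.

\subsection{Equi-approximability}
An operator is \emph{$\eps$-$r$-approximable} if it is within distance $\eps$ of an operator of propagation at most $r$. By weak compactness, this property passes to strong limits of bounded sequences. A family of operators is \emph{equi-approximable} if for each $\eps>0$ there is one $r$ for which all its members are $\eps$-$r$-approximable. Sums and products of bounded equi-approximable families are equi-approximable.

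The next lemma is essentially \cite[Lemma 4.9]{BF}. We recall the proof since we allow infinite ranks.

\begin{lemma}\label{L.Baire}
Let $(p_n)_n$ be pairwise orthogonal projections such that $p_M=\sum_{n\in M}p_n\in\cstu(X)$ for all $M\subseteq\N$. Then $(p_M)_{M\subseteq\N}$ is equi-approximable.
\end{lemma}

\begin{proof}
Fix $\eps>0$. The sets $\{M\mid p_M\text{ is $\eps$-$r$-approximable}\}$, for $r\in\N$, are closed and cover $2^\N$. By Baire's theorem, one of them contains a set of the form $\{M\mid M\cap[1,k]=M_0\}$. Taking differences, $p_{M\setminus[1,k]}$ is $2\eps$-$r$-approximable for every $M$. The finitely many operators $p_{M\cap[1,k]}$ are $\eps$-$r'$-approximable for some $r'\geq r$. So every $p_M$ is $3\eps$-$r'$-approximable.
\end{proof}

\subsection{Groups and graphs}
For a group $\Lambda$, let $\|b\|_{\mathrm{fin}}$ be the supremum of the norms of $b\in\C\Lambda$ in the unitary representations of $\Lambda$ with finite image. Let $\cstf(\Lambda)$ be the corresponding Hausdorff completion of $\C\Lambda$. We use three results from the literature.

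\begin{theorem}[{Lubotzky--Shalom \cite[Theorem 2.2]{LS}}]\label{T.LS}
If $\Lambda$ is a finitely generated free group, then $\|\cdot\|_{\mathrm{fin}}$ is the norm of the full algebra $\cst(\Lambda)$.
\end{theorem}

The same then holds if $\Lambda$ has a finitely generated free subgroup of finite index. Indeed, each representation of $\Lambda$ is contained in the one induced from its restriction to that subgroup. This induction preserves finiteness of the image, and it preserves weak containment \cite[Theorem F.3.5]{BHV}.

\begin{theorem}[{Bourgain--Gamburd \cite[Theorem 1]{BG}}]\label{T.BG}
Let $r_1,r_2\in\SL_2(\Z)$ generate a free group of rank two. For all sufficiently large primes $\ell$, the Cayley graphs of $\SL_2(\Z/\ell\Z)$ with respect to $r_1^{\pm1},r_2^{\pm1}$ are connected, and their Laplacians have a uniform spectral gap. In particular, their diameters are $O(\log\ell)$.
\end{theorem}

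\begin{theorem}[{Osajda \cite[Theorem 1 and \S3]{Osa}}]\label{T.Osajda}
Let $(Y_n)_n$ be finite connected graphs of uniformly bounded degree such that
\begin{equation}\label{E.Girth}
\girth(Y_n)\to\infty\quad\text{and}\quad\sup_n\frac{\diam(Y_n)}{\girth(Y_n)}<\infty.
\end{equation}
Then there are a group $G$ and a finite generating set of $G$ whose Cayley graph contains an isometric copy of $Y_n$ for infinitely many $n$.
\end{theorem}

\section{A universal ghost projection}\label{S.Universal}

We will deduce Theorem \ref{T.Universal} from the following more precise statement.

\begin{theorem}\label{T.Retract}
Let $\Lambda$ be a finitely generated group. There are finite connected graphs $Y_n$ of uniformly bounded degree, satisfying \eqref{E.Girth}, with the following property. If $Y$ is a coarse disjoint union of any infinite subsequence of $(Y_n)_n$, then there are
\begin{enumerate}
\item a \cstar-subalgebra $D\subseteq\cstu(Y)$ generated by finitely many permutation unitaries of propagation at most $1$,
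\item a ghost block projection $p\in D$, and
\item unital $^*$-homomorphisms
\[
\sigma\colon\cstf(\Lambda)\to pDp\quad\text{and}\quad\theta\colon p\cstu(Y)p\to\cstf(\Lambda)
\]
such that $\theta\circ\sigma$ is the identity.
\end{enumerate}
\end{theorem}

The projection $p$ will be the projection onto the linear functions on a sequence of discrete cubes. The group $\Lambda$ acts by permuting coordinates. All other edges of the graphs will act on linear functions almost as scalars, and so will the elements of $\ell_\infty(Y)$.

\subsection{The graphs}
Fix generators $g_1,\dots,g_k$ of $\Lambda$. Let $\Lambda_n$ be the intersection of all subgroups of index at most $n$; it is normal and has finite index. Put
\[
I_n=(\Lambda/\Lambda_n)\times\{1,\dots,n\},
\]
with $\Lambda$ acting on the first factor, and let $\pi_n$ be the permutation representation on $\ell_2(I_n)$. Every representation with finite image factors through $\Lambda/\Lambda_n$ for large $n$. Hence
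\begin{equation}\label{E.Norm}
\|b\|_{\mathrm{fin}}=\sup_n\|\pi_n(b)\|=\lim_n\|\pi_n(b)\|\qquad(b\in\C\Lambda).
\end{equation}
Let $K_n=\{-1,1\}^{I_n}$, a group under pointwise multiplication. The group $\Lambda$ acts on it by the automorphisms $(g\cdot x)(i)=x(g^{-1}i)$. The characters of $K_n$ are the Walsh functions $W_A(x)=\prod_{i\in A}x(i)$, for $A\subseteq I_n$.

Let $F$ be the free group on $S=\{r_1,r_2,t,s_1,\dots,s_k\}$, realized as a subgroup of $\SL_2(\Z)$. Let $w\mapsto\bar w$ be the homomorphism $F\to\Lambda$ which sends $s_j$ to $g_j$ and kills $r_1,r_2,t$. Write $|w|$ for the length of the reduced word $w$, and $m(w)$ for the number of its letters equal to $t^{\pm1}$.

For a prime $\ell$, the group $F$ acts on $Z=\SL_2(\Z/\ell\Z)$ by left multiplication. Any map $\nu\colon Z\to K_n$ determines an action of $F$ on $K_n\times Z$ by
\begin{gather*}
r_j(x,z)=(x,r_jz),\qquad s_j(x,z)=(g_j\cdot x,s_jz),\\
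t(x,z)=(\nu(z)x,tz).
\end{gather*}
Note that $t^{-1}(x,z)=(\nu(t^{-1}z)x,t^{-1}z)$. By induction on $|w|$,
\begin{equation}\label{E.Cocycle}
w(x,z)=\big(\nu_w(z)(\bar w\cdot x),\,wz\big),\quad\text{where}\quad\nu_w(z)=\prod_{j=1}^{m(w)}h_j\cdot\nu(w_jz)
\end{equation}
and the elements $h_j\in\Lambda$ and $w_j\in F$ depend only on $w$. Here $\{w_j,tw_j\}$ are the $t$-edges on the geodesic from $1$ to $w$ in the tree with edges $\{v,sv\}$, for $v\in F$ and $s\in S$. In particular, the $w_j$ are distinct.

\begin{lemma}\label{L.Noise}
Fix $n$ and let $\eps_n=10^{-|I_n|}$. For every sufficiently large prime $\ell$ there is a surjective map $\nu\colon Z\to K_n$ such that
\begin{equation}\label{E.Noise}
\big|\E_z W_A(\nu_w(z))-2^{-m(w)|A|}\big|\leq\eps_n
\end{equation}
for all $A\subseteq I_n$ and all $w\in F$ with $|w|\leq n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the product measure on $K_n$ under which each coordinate equals $1$ with probability $3/4$. It is $\Lambda$-invariant and $\int W_A\,d\mu=2^{-|A|}$. Choose the values $\nu(z)$ independently with law $\mu$.

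Fix $w$ with $|w|\leq n$. For large $\ell$, the elements $w_j$ in \eqref{E.Cocycle} are distinct modulo $\ell$. So $\nu_w(z)$ is a product of $m(w)$ independent variables with law $\mu$, and $W_A(\nu_w(z))$ has expectation $2^{-m(w)|A|}$. For each $z$, the variables $\nu_w(z)$ and $\nu_w(z')$ are independent for all but at most $n^2$ values of $z'$. Thus $\E_zW_A(\nu_w(z))$ has variance at most $n^2/|Z|$. Only finitely many pairs $(w,A)$ are involved, so by Chebyshev's inequality \eqref{E.Noise} holds with probability tending to $1$ as $\ell\to\infty$.

Apply \eqref{E.Noise} with $w=t$. By Fourier inversion, the proportion of $z$ with $\nu(z)=x$ is within $\eps_n$ of $\mu(\{x\})\geq4^{-|I_n|}>\eps_n$. Hence $\nu$ is onto.
\end{proof}

The entries of $w\in F$ grow at most exponentially in $|w|$. So there is $c>0$ such that no $w\neq1$ with $|w|\leq c\log\ell$ is trivial modulo $\ell$, once $\ell$ is large. For each $n$, choose a prime $\ell_n\geq n$ large enough for this, for Theorem \ref{T.BG} and Lemma \ref{L.Noise}, and so that $c\log\ell_n>2$. Let $Z_n=\SL_2(\Z/\ell_n\Z)$ and fix $\nu\colon Z_n\to K_n$ as in the lemma. Let $Y_n$ be the graph with vertex set $K_n\times Z_n$ and edges $\{y,sy\}$, for $s\in S$.

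\begin{lemma}\label{L.Graphs}
The graphs $Y_n$ are connected and $2|S|$-regular, and they satisfy \eqref{E.Girth}.
\end{lemma}

\begin{proof}
An element of $F$ with a fixed point in $Y_n$ is trivial modulo $\ell_n$. So $Y_n$ has no loops or multiple edges, and its girth is at least $c\log\ell_n$. To travel from $(x,z)$ to $(x',z')$, choose $z''$ with $\nu(z'')=xx'$. Use $r_1^{\pm1},r_2^{\pm1}$ to reach $(x,z'')$, apply $t$ to reach $(x',tz'')$, and use $r_1^{\pm1},r_2^{\pm1}$ again. By Theorem \ref{T.BG}, this takes $O(\log\ell_n)$ steps.
\end{proof}

\subsection{The projection and its corner}
Let $Y$ be a coarse disjoint union of an infinite subsequence of the $Y_n$. For the rest of this section, $n$ ranges over that subsequence. For $w\in F$, let $U_w$ be the unitary on $\ell_2(Y)$ given by $U_w\delta_y=\delta_{wy}$, and let $D=\cst(U_s\mid s\in S)$. Define isometries $V_n\colon\ell_2(I_n)\to\ell_2(Y_n)$ by
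\[
(V_n\delta_i)(x,z)=|Y_n|^{-1/2}x(i),
\]
and put $p_n=V_nV_n^*$ and $p=\sum_np_n$. Since $(g_j^{-1}\cdot x)(i)=x(g_ji)$, we have
\begin{equation}\label{E.Intertwine}
U_{s_j}V_n=V_n\pi_n(g_j).
\end{equation}

\begin{lemma}\label{L.Projection}
The projection $p$ belongs to $D$ and is a ghost.
\end{lemma}

\begin{proof}
By Theorem \ref{T.BG}, zero is isolated in the spectrum of $\sum_{j=1}^2(1-U_{r_j})^*(1-U_{r_j})$. So its kernel projection $e$ belongs to $D$. On $\ell_2(Y_n)$, the projection $e$ averages over the variable $z$, and the functions $W_A$ form an orthogonal basis of its range. We have $(U_tW_A)(x,z)=W_A(\nu(t^{-1}z))W_A(x)$, and therefore
\[
eU_te\,W_A=\big(\E_zW_A(\nu(z))\big)W_A.
\]
By \eqref{E.Noise}, this real eigenvalue is $1$ if $A=\emptyset$, lies in $[0.4,0.6]$ if $|A|=1$, and lies in $[-0.1,0.35]$ if $|A|\geq2$. Hence $eU_te$ is self-adjoint, and $p$ is its spectral projection for the relatively clopen part $[0.4,0.6]$ of the spectrum. So $p\in D$. The entries of $p_n$ have modulus at most $|I_n|/|Y_n|\leq1/|Z_n|$, so $p$ is a ghost.
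\end{proof}

The next estimate is the heart of the proof. The bound does not depend on the dimension $|I_n|$.

\begin{lemma}\label{L.Compression}
If $w\in F$, $|w|\leq n$, and $f\in\ell_\infty(Y_n)$, then
\[
\big\|V_n^*U_wfV_n-2^{-m(w)}(\E f)\,\pi_n(\bar w)\big\|_{\HS}\leq2\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty\leq1$. Put $\alpha=2^{-m(w)}$ and $T=\pi_n(\bar w)^*V_n^*U_wfV_n$. For $j\in I_n$, let $\varphi_j(z)=\nu_w(z)(\bar wj)\in\{-1,1\}$. By \eqref{E.Cocycle}, the $\bar wj$-th coordinate of the $K_n$-component of $w(x,z)$ is $\varphi_j(z)x(j)$. Hence
\[
T(j,i)=\E_{x,z}\big[f(x,z)\,x(i)\,x(j)\,\varphi_j(z)\big].
\]

Order $I_n$ arbitrarily. The functions $x(i)x(j)\varphi_j(z)$ with $i<j$ are orthonormal for the uniform probability measure on $Y_n$, as one sees by averaging over $x$ first. The same is true of those with $i>j$. Bessel's inequality gives
\[
\sum_{i\neq j}|T(j,i)|^2\leq2.
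\]

On the diagonal, $T(i,i)-\alpha\E f=\E[f(\varphi_i-\alpha)]$. By \eqref{E.Noise}, we have $|\E\varphi_i-\alpha|\leq\eps_n$, and $|\E\varphi_i\varphi_j-\alpha^2|\leq\eps_n$ for $i\neq j$. So each entry of the Gram matrix of the functions $\varphi_i-\alpha$ is within $3\eps_n$ of the corresponding entry of $(1-\alpha^2)$ times the identity. This Gram matrix therefore has norm at most $1+3\eps_n|I_n|\leq2$, and
\[
\sum_i|T(i,i)-\alpha\E f|^2\leq2.
\]
Adding the two bounds gives $\|T-(\alpha\E f)1\|_{\HS}\leq2$.
\end{proof}

\begin{corollary}\label{C.Compression}
If $a\in\cstu(Y)$ has propagation at most $R$, then there are a constant $C$ and scalars $c_{w,n}$, with $|c_{w,n}|\leq\|a\|$, such that
\[
\Big\|V_n^*aV_n-\sum_{|w|\leq R}c_{w,n}\pi_n(\bar w)\Big\|_{\HS}\leq C\qquad\text{for all }n\geq R.
\]
\end{corollary}

\begin{proof}
For each pair $y,y'\in Y_n$ with $d(y,y')\leq R$, choose one $w$ with $|w|\leq R$ and $wy=y'$, and set $f_w(y)=a(y',y)$. Set all remaining values of the functions $f_w$ equal to zero. Then $\chi_{Y_n}a\chi_{Y_n}=\sum_{|w|\leq R}U_wf_w$ and $\|f_w\|_\infty\leq\|a\|$. Now apply Lemma \ref{L.Compression} to each term.
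\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Retract}]
By Lemmas \ref{L.Graphs} and \ref{L.Projection}, it remains to construct $\sigma$ and $\theta$. Define
\[
\sigma(b)=\bigoplus_nV_n\pi_n(b)V_n^*\qquad(b\in\C\Lambda).
\]
By \eqref{E.Norm}, this extends to a $^*$-homomorphism on $\cstf(\Lambda)$ with $\sigma(1)=p$. By \eqref{E.Intertwine}, $\sigma(g_j)=pU_{s_j}p$, so the range is contained in $pDp$.

Fix a nonprincipal ultrafilter $\cU$ on the index set, and let $\cM=\prod_n\cB(\ell_2(I_n))$. Let $\cJ$ be the norm closure of
\[
\cJ_0=\big\{(k_n)_n\in\cM\mid\lim\nolimits_{\cU}\|k_n\|_{\HS}<\infty\big\}.
\]
This is an ideal of $\cM$. It contains every sequence with $\lim_\cU\|k_n\|=0$, since such a sequence is a norm limit of sequences which vanish on sets in $\cU$. Write $[k_n]$ for the class of $(k_n)_n$ in $\cM/\cJ$.

\begin{claim}
The map $b\mapsto[\pi_n(b)]$ extends to an isometric $^*$-homomorphism $\iota\colon\cstf(\Lambda)\to\cM/\cJ$.
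\end{claim}

\begin{proof}
Let $b\in\C\Lambda$ and $(k_n)_n\in\cJ_0$. The operator $\pi_n(b)$ is a direct sum of $n$ copies of one matrix. So it attains its norm at each of $n$ orthonormal vectors. One of these vectors, say $\xi$, satisfies $\|k_n\xi\|\leq\|k_n\|_{\HS}/\sqrt n$. By \eqref{E.Norm},
\[
\sup_n\|\pi_n(b)-k_n\|\geq\lim\nolimits_\cU\Big(\|\pi_n(b)\|-\frac{\|k_n\|_{\HS}}{\sqrt n}\Big)=\|b\|_{\mathrm{fin}}.
\]
Thus $\|[\pi_n(b)]\|\geq\|b\|_{\mathrm{fin}}$. The reverse inequality is immediate from \eqref{E.Norm}.
\end{proof}

Consider the contractive, self-adjoint linear map $\Theta(a)=[V_n^*aV_n]$ from $\cstu(Y)$ to $\cM/\cJ$. If $a$ has propagation at most $R$, Corollary \ref{C.Compression} gives
\[
\Theta(a)=\iota\Big(\sum_{|w|\leq R}\big(\lim\nolimits_\cU c_{w,n}\big)\bar w\Big).
\]
The range of $\iota$ is closed, so it contains the whole range of $\Theta$.

Let $a,a'\in p\cstu(Y)p$. Then $a\chi_{Y_n}=ap_n$, and hence
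\[
V_n^*aa'V_n-(V_n^*aV_n)(V_n^*a'V_n)=V_n^*a(1-\chi_{Y_n})a'V_n.
\]
The right-hand side tends to zero in norm. So $\Theta$ is multiplicative on the corner. Let $\theta$ be the restriction of $\iota^{-1}\circ\Theta$ to $p\cstu(Y)p$. Since $\Theta\circ\sigma=\iota$, the composition $\theta\circ\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Universal}]
Apply Theorem \ref{T.Retract} to
\[
\Lambda=\langle g_1,g_2,g_3\mid g_3^2=1\rangle.
\]
This group has a free subgroup of index two, so $\cstf(\Lambda)=\cst(\Lambda)$ by Theorem \ref{T.LS} and the comment after it. Let $e_0=(1+g_3)/2$ and $q=\sigma(e_0)$. Then $q\in D$ is a block projection. It is a ghost because $q\leq p$. Moreover,
\begin{equation}\label{E.Onto}
\theta(qDq)=\theta(q\cstu(Y)q)=e_0\cst(\Lambda)e_0.
\end{equation}

It remains to see that $e_0$ is universal in $\cst(\Lambda)$, which is a standard generation argument. Let $A$ be a unital \cstar-algebra generated by self-adjoint contractions $a_1,a_2,\dots$. In $A\otimes\cK(\ell_2)$, consider the self-adjoint contractions
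\[
h_1=\sum_j2^{-j}a_j\otimes e_{jj}\quad\text{and}\quad h_2=\sum_j2^{-j}\,1\otimes(e_{j,j+1}+e_{j+1,j}).
\]
By induction on $j$, the algebra generated by $1\otimes e_{11}$ and $h_2$ contains every $1\otimes e_{j1}$. So $1\otimes e_{11}$, $h_1$, and $h_2$ generate $A\otimes\cK(\ell_2)$. Therefore
\[
g_1\mapsto\exp(ih_1),\qquad g_2\mapsto\exp(ih_2),\qquad g_3\mapsto2(1\otimes e_{11})-1
\]
defines a surjection from $\cst(\Lambda)$ onto the unitization of $A\otimes\cK(\ell_2)$. It sends $e_0$ to $1\otimes e_{11}$, so it maps $e_0\cst(\Lambda)e_0$ onto $A\otimes e_{11}\cong A$.
\end{proof}

\begin{remark}
The map $\theta$ kills the compact operators, so the image of $q$ in $\cstu(Y)/\cK(\ell_2(Y))$ is also universal. Since $\cstu(Y)$ is a corner of the Roe algebra of $Y$, the latter contains a universal ghost projection as well.
\end{remark}

\section{Subprojections of rank one}\label{S.RankOne}

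Throughout this section $X$ is a u.l.f.\ metric space. The main step towards Theorem \ref{T.RankOne} is the following.

\begin{theorem}\label{T.Equi}
If $\cP\subseteq\cstu(X)$ is an equi-approximable family of nonzero projections, then there is an equi-approximable family $(q_p)_{p\in\cP}$ of rank-one projections with $q_p\leq p$.
\end{theorem}

To find $q_p$, we minimize a smooth substitute for the size of the support over the range of $p$. The second variation at a minimizer then produces a spectral gap.

\begin{lemma}\label{L.Gap}
Let $p$ be a nonzero $\frac18$-$r$-approximable projection, and put $\gamma=1/(2400\beta(r))$. There is $f\in\ell_\infty(X)$ with $0\leq f\leq1$ such that $b=pfp$ has the following properties: $\|b\|\geq\gamma$, the number $\|b\|$ is a simple eigenvalue of $b$, and the rest of the spectrum lies in $[0,\|b\|-\gamma]$.
\end{lemma}

\begin{proof}
Let $H$ be the range of $p$. For $N>0$ and a unit vector $\xi$, put
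\[
\Phi_N(\xi)=\frac1N\sum_{x\in X}\log\big(1+N|\xi(x)|^2\big),
\]
and let $\phi(N)$ be the infimum of $\Phi_N$ over the unit sphere of $H$. If $N\leq N'$, then $\Phi_{N'}\leq\Phi_N\leq(N'/N)\Phi_{N'}$, so $\phi$ is continuous. From $\log(1+s)\geq s-s^2/2$ we get $\phi(N)\geq1-N/2$. By dominated convergence, $\phi(N)\to0$ as $N\to\infty$. We may thus fix $N$ with $\phi(N)=1/2$.

Given a unit vector $\xi\in H$, write
\[
s(x)=N|\xi(x)|^2,\qquad g(x)=\frac1{(1+s(x))^2},\qquad\lambda=\sum_x\frac{|\xi(x)|^2}{1+s(x)}.
\]

\begin{claim}\label{Cl.First}
If $\Phi_N(\xi)\leq0.6$, then $\langle g\xi,\xi\rangle\leq\lambda-2\gamma$.
\end{claim}

\begin{proof}
Let $L=25\beta(r)$. Partition $X$ into
\[
A_0=\{s<1/L\},\qquad A_1=\{1/L\leq s\leq L\},\qquad A_2=\{s>L\}.
\]
On $A_0$ we have $\log(1+s)\geq0.9s$, so $\|\chi_{A_0}\xi\|^2\leq2/3$.

Suppose that $\|\chi_{A_2}\xi\|^2\geq1/4$. Then $\|p\chi_{A_2}\xi\|\geq\langle p\chi_{A_2}\xi,\xi\rangle\geq1/4$. Let $\eta\in H$ be the normalization of $p\chi_{A_2}\xi$, and let $A$ be the $r$-neighborhood of $A_2$. As $|A_2|\leq N/L$, we have $|A|\leq N/25$. As $p$ is $\frac18$-$r$-approximable, we have $\|(1-\chi_A)\eta\|\leq1/2$. Use $\log(1+u)\leq u$ outside $A$, and $\log(1+u)\leq\sqrt u$ together with Cauchy--Schwarz on $A$. This gives
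\[
\Phi_N(\eta)\leq\frac14+\sqrt{\frac{|A|}N}\leq\frac14+\frac15<\phi(N),
\]
a contradiction.

Hence $\|\chi_{A_1}\xi\|^2\geq1/12$. On $A_1$ we have $s/(1+s)^2\geq1/(4L)$, and so
\[
\lambda-\langle g\xi,\xi\rangle=\sum_x\frac{s(x)}{(1+s(x))^2}|\xi(x)|^2\geq\frac1{48L}=2\gamma.\qedhere
\]
\end{proof}

\begin{claim}\label{Cl.Second}
If $\Phi_N(\xi)$ is sufficiently close to $1/2$, then $\langle g\eta,\eta\rangle\geq\lambda-\gamma$ for every unit vector $\eta\in H$ orthogonal to $\xi$.
\end{claim}

\begin{proof}
The function $\psi(u)=N^{-1}\log(1+N|u|^2)$ on $\C=\mathbb R^2$ has bounded second and third derivatives. Its differential and its Laplacian satisfy
\[
d\psi_u(u)=\frac{2|u|^2}{1+N|u|^2}\quad\text{and}\quad\frac14\Delta\psi(u)=\frac1{(1+N|u|^2)^2}.
\]
For $0<\tau<1$ and $\zeta\in\C$ with $|\zeta|=\tau$, consider the unit vector
\[
\xi_\zeta=\sqrt{1-\tau^2}\,\xi+\zeta\eta=\xi+\zeta\eta-\kappa\xi\in H,\qquad\kappa=\tau^2/2+O(\tau^4).
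\]
Expand $\psi(\xi_\zeta(x))$ to second order at $\xi(x)$, average over the circle $|\zeta|=\tau$, and sum over $x$. The linear terms contribute $-2\kappa\lambda$. The quadratic terms contribute $\tau^2\langle g\eta,\eta\rangle+O(\tau^4)$. The remainders contribute $O(\tau^3)$, because $\|\xi_\zeta-\xi\|_3\leq\|\xi_\zeta-\xi\|_2\leq2\tau$. All implied constants depend only on $N$. Since $\Phi_N(\xi_\zeta)\geq1/2$, there is $C=C(N)$ such that
\[
\frac12\leq\Phi_N(\xi)+\tau^2\big(\langle g\eta,\eta\rangle-\lambda\big)+C\tau^3.
\]
Fix $\tau$ with $(C+1)\tau\leq\gamma$. The claim then holds whenever $\Phi_N(\xi)\leq1/2+\tau^3$.
\end{proof}

Choose $\xi$ satisfying both claims, and put $f=1-g$, $b=pfp$, and $\alpha=1-\lambda+\gamma>0$. Claim \ref{Cl.First} gives $\|b\|\geq\langle b\xi,\xi\rangle\geq\alpha+\gamma$. If $\eta\in\ell_2(X)$ is orthogonal to $\xi$, then so is $p\eta$, and Claim \ref{Cl.Second} gives $\langle b\eta,\eta\rangle\leq\alpha\|\eta\|^2$. Thus the spectral subspace of $b$ for $(\alpha,1]$ is nonzero and contains no nonzero vector orthogonal to $\xi$. It is therefore one-dimensional, and the lemma follows.
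\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Equi}]
Choose $r$ such that every $p\in\cP$ is $\frac18$-$r$-approximable. Let $\gamma$ and $b_p=pf_pp$ be given by Lemma \ref{L.Gap}, and let $q_p\leq p$ be the eigenprojection of $b_p$ for the eigenvalue $\|b_p\|$. Then
\[
\big\|q_p-(b_p/\|b_p\|)^j\big\|\leq(1-\gamma)^j\qquad(j\in\N).
\]
Since $\|b_p\|\geq\gamma$, the family $((b_p/\|b_p\|)^j)_{p\in\cP}$ is equi-approximable for each fixed $j$. Hence so is $(q_p)_{p\in\cP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.RankOne}]
For finite $M\subseteq\N$ and $\omega\in\{-1,1\}^M$, put $u_\omega=\sum_{n\in M}\omega_np_n$. By Lemma \ref{L.Baire}, the family of all these contractions is equi-approximable. In particular, Theorem \ref{T.Equi} gives an equi-approximable sequence of rank-one projections $q_n\leq p_n$. We show that the finite sums $\sum_{n\in M}q_n$ are equi-approximable. The theorem then follows by taking strong limits.

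Fix $\eps\in(0,1)$, and choose $r$ such that all $u_\omega$ and all $q_n$ are $\eps$-$r$-approximable. Fix a finite $M$. Choose $a_\omega$ and $b_n$ of propagation at most $r$ with $\|a_\omega-u_\omega\|\leq\eps$ and $\|b_n-q_n\|\leq\eps$. For $n\in M$, put
\[
a_n=\E_\omega[\omega_na_\omega]\quad\text{and}\quad c_n=a_nb_na_n.
\]
Then $\|a_n-p_n\|\leq\eps$, so $\|c_n-q_n\|\leq7\eps$. Since the $p_n$ are orthogonal,
\begin{equation}\label{E.Sum}
\Big\|\sum_{n\in M}q_n-\sum_{n\in M}p_nc_np_n\Big\|\leq7\eps.
\end{equation}

Bessel's inequality gives $\sum_n|a_n(x,y)|^2\leq4$ for all $x,y\in X$. By Cauchy--Schwarz,
\[
\sum_n|c_n(x,y)|\leq2\sum_{x'\in B(x,r)}\sum_{y'\in B(y,r)}\sum_n|a_n(x,x')|\,|a_n(y',y)|\leq8\beta(r)^2.
\]
So by \eqref{E.Schur}, each sum $\sum_n\pm c_n$ has norm at most $C=8\beta(r)^2\beta(3r)$. Its propagation is at most $3r$. Choose $r'$, independent of $M$, such that all $u_\omega$ are $(\eps/C)$-$r'$-approximable. The identity
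\[
\sum_{n\in M}p_nc_np_n=\E_{\omega,\omega'}\Big[u_\omega\Big(\sum_{n\in M}\omega_n\omega'_nc_n\Big)u_{\omega'}\Big]
\]
shows that its left-hand side is $3\eps$-$(3r+2r')$-approximable. By \eqref{E.Sum}, the operator $\sum_{n\in M}q_n$ is $10\eps$-$(3r+2r')$-approximable.
\end{proof}

Iterating Theorem \ref{T.RankOne}, one can split off subprojections of any fixed finite rank. In general one can do no better.

\begin{proposition}\label{P.Indecomposable}
There are a u.l.f.\ metric space $Y$ and a ghost block projection $\sum_np_n\in\cstu(Y)$ with $\rank(p_n)=n$ and the following property. If $q_n\leq p_n$ are projections and $\sum_nq_n\in\cstu(Y)$, then
\[
\sup_n\min\{\rank(q_n),\rank(p_n-q_n)\}<\infty.
\]
\end{proposition}

\begin{proof}
Use the construction of \S\ref{S.Universal} with $\Lambda$ trivial. Approximate $\sum_nq_n$ within $1/4$ by an operator of finite propagation. For large $n$, Corollary \ref{C.Compression} gives scalars $c_n$ and matrices $k_n$ with
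\[
\|V_n^*q_nV_n-c_n1-k_n\|\leq1/4\quad\text{and}\quad\|k_n\|_{\HS}\leq C.
\]
If $|c_n|\leq1/2$, then $k_n$ is bounded below by $1/4$ on the range of $V_n^*q_nV_n$. Otherwise it is bounded below by $1/4$ on the kernel. So one of these two spaces has dimension at most $16C^2$.
\end{proof}

\section{Applications I: Ideals and representations}\label{S.Ideals}

Corollary \ref{C.Ideals} and Theorem \ref{T.Group} both rest on the following standard facts about corners.

\begin{lemma}\label{L.Corner}
Let $q$ be a universal projection in a unital \cstar-algebra $B$.
\begin{enumerate}
\item Every separable \cstar-algebra $A$ is isomorphic to a full hereditary subalgebra of $J'/J$, for some ideals $J\subseteq J'$ contained in the ideal generated by $q$.
\item For every von Neumann algebra $M$ with separable predual, there is a representation $\rho$ of $B$ such that $\rho(q)$ has central support $1$ in $\rho(B)''$ and $\rho(q)\rho(B)''\rho(q)\cong M$. If $B$ is separable, $\rho$ can be taken to act on a separable Hilbert space.
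\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $I$ is an ideal of $qBq$, the ideal $\langle I\rangle$ which it generates in $B$ satisfies $q\langle I\rangle q=I$. Let $\psi$ be a surjection from $qBq$ onto the unitization of $A$. Put $J=\langle\ker\psi\rangle$ and $J'=\langle\psi^{-1}(A)\rangle$. The image of $qJ'q$ in $J'/J$ is a full hereditary subalgebra, isomorphic to $\psi^{-1}(A)/\ker\psi\cong A$.

(2) Represent $M$ on a separable Hilbert space $H$. Let $\psi$ map $qBq$ onto a separable, unital, weakly dense \cstar-subalgebra of $M$. Let $\rho$ be left multiplication on the Hausdorff completion of $Bq\odot H$ for the form
\[
\langle b\otimes\xi,c\otimes\eta\rangle=\langle\psi(c^*b)\xi,\eta\rangle.
\]
The map $\xi\mapsto q\otimes\xi$ identifies $H$ with the range of $\rho(q)$. This subspace is cyclic for $\rho$, and $qBq$ acts on it by $\psi$. The assertions follow.
\end{proof}

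\begin{proof}[Proof of Corollary \ref{C.Ideals}]
Apply Lemma \ref{L.Corner} to the ghost projection of Theorem \ref{T.Universal}. This gives (1) and (2), since the ghosts form an ideal and a full hereditary subalgebra has the same ideal lattice as the ambient algebra.

The QWEP passes to quotients and corners \cite[Proposition 4.1]{Oz04}. By Kirchberg's theorem \cite{Kir} and the negative solution of the Connes embedding problem \cite{JNVWY}, some separable unital \cstar-algebra fails it. This proves (3).
\end{proof}

We now show that the density in Theorem \ref{T.Universal} is optimal. The argument is a variant of Ozawa's \cite{Oz25}.

\begin{proposition}\label{P.Nonsep}
Let $X$ be a u.l.f.\ metric space. The full \cstar-algebra of the free group on $\aleph_1$ generators is not a quotient of any \cstar-subalgebra of $\cstu(X)$.
\end{proposition}

\begin{proof}
Otherwise, lift the free generators to contractions in $\cstu(X)$. For some $r$, infinitely many of the lifts are $\frac12$-$r$-approximable. Take $m$ of them, say $b_1,\dots,b_m$, with images $u_j$ and approximants $c_j$.

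Let $v_1,\dots,v_m$ be anticommuting self-adjoint unitary matrices, so that $\|\sum_j\alpha_jv_j\|\leq2\|\alpha\|_2$ for all $\alpha\in\C^m$. Sending $u_j$ to the complex conjugate matrix $\bar v_j$ shows that $\|\sum_ju_j\otimes v_j\|\geq\|\sum_j\bar v_j\otimes v_j\|=m$. Since $|c_j(x,y)|\leq3/2$, inequality \eqref{E.Schur} gives
\[
m\leq\Big\|\sum_jb_j\otimes v_j\Big\|\leq\frac m2+\Big\|\sum_jc_j\otimes v_j\Big\|\leq\frac m2+3\beta(r)\sqrt m.
\]
This is false for large $m$.
\end{proof}

\section{Applications II: Reduced group \cstar-algebras}\label{S.Groups}

\begin{proof}[Proof of Theorem \ref{T.Group}]
Take the graphs $Y_n$ used in the proof of Theorem \ref{T.Universal}. By Theorem \ref{T.Osajda}, an infinite subsequence embeds isometrically into a group $G$ with a finite symmetric generating set $\Sigma$. We use the right-invariant word metric, so that the left translations $\lambda(g)$ have finite propagation. Translating the copies of the $Y_n$ on the right, we can move them far apart. Their union $Y\subseteq G$ is then a coarse disjoint union, and $\cstu(Y)=\chi_Y\cstu(G)\chi_Y$. Let $U_s$, $D$, $\theta$, and $q$ be as in \S\ref{S.Universal} for this $Y$.

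For $y\in Y$ and $s\in S$, the neighbor $sy$ of $y$ in $Y$ is the product $c_s(y)y$ in $G$ for some $c_s(y)\in\Sigma$. Partition $G$ into $G\setminus Y$ and the finitely many level sets of $y\mapsto(c_s(y))_{s\in S}$. Choose a unitary $\zeta\in\ell_\infty(G)$ which is constant on each piece and takes different values on different pieces. Let
\[
B=\cst(\lambda(G),\zeta)\subseteq\cstu(G).
\]
The projections onto the pieces are spectral projections of $\zeta$. Hence
\[
U_s=\sum_{g\in\Sigma}\lambda(g)\chi_{\{y\in Y\mid c_s(y)=g\}}\in B\qquad(s\in S).
\]
So $D\subseteq B$ and $qDq\subseteq qBq\subseteq q\cstu(Y)q$. By \eqref{E.Onto}, $\theta$ maps $qBq$ onto $e_0\cst(\Lambda)e_0$. Therefore $q$ is universal in $B$.

Let $\Gamma=\Z\wr G=(\bigoplus_G\Z)\rtimes G$, a finitely generated group. Consider the character of $\bigoplus_G\Z$ which sends the generator at $g$ to $\zeta(g^{-1})$. The induced representation of $\Gamma$ acts on $\ell_2(G)$. In it, $G$ acts by $\lambda$, and the generator at the identity acts by $\zeta$. Since $\bigoplus_G\Z$ is abelian, the character is weakly contained in its regular representation. By continuity of induction \cite[Theorem F.3.5]{BHV}, the induced representation is weakly contained in the regular representation of $\Gamma$. Thus $B$ is a quotient of $\cstr(\Gamma)$.

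For (1), pull back the ideals given by Lemma \ref{L.Corner}(1). A separable \cstar-algebra is stably isomorphic to each of its full hereditary subalgebras \cite{Bro}, so the assertion follows.

For (2), let $M$ be properly infinite and take $\rho$ as in Lemma \ref{L.Corner}(2), on a separable Hilbert space. Then $\rho(q)$ is a properly infinite projection with central support $1$ in a countably decomposable von Neumann algebra. It is therefore equivalent to $1$ \cite[Theorem 6.3.4]{KR}, and $\rho(B)''\cong M$.
\end{proof}

\section{Does every separable \cstar-algebra embed?}\label{S.Question}

Theorem \ref{T.Universal} embeds every separable \cstar-algebra into a quotient of $\cstu(Y)$. It leaves open whether the quotient is needed. This is a question of Manuilov \cite{Man}, restated in \cite{Nis}, and it can be phrased as follows.

\begin{question}
Does every separable \cstar-algebra embed into $\cstu(X)$ for some u.l.f.\ metric space $X$?
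\end{question}

The answer is positive for quasidiagonal algebras \cite{Nis}. A block diagonal construction such as ours cannot go further, since subalgebras of products of matrix algebras are residually finite-dimensional. To connect consecutive blocks by operators of finite propagation, it seems that one would need to replace the cubes $K_n$ by sets whose size is polynomial in $|I_n|$. We do not know whether this is possible.

\begin{thebibliography}{JNV$^+$20}

\bibitem[BBF$^+$22]{BBFKVW}
F.~Baudier, B.~M. Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \textbf{230} (2022), 1071--1100.

\bibitem[BHV08]{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BG08]{BG}
J.~Bourgain and A.~Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\mathbb F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

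\bibitem[BF21]{BF}
B.~M. Braga and I.~Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1007--1040.

\bibitem[BFV22]{BFV}
B.~M. Braga, I.~Farah, and A.~Vignati, \emph{Operator norm localization property for equi-approximable families of projections}, arXiv:2211.02775.

\bibitem[Bro77]{Bro}
L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of \cstar-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[CW04]{CW04}
X.~Chen and Q.~Wang, \emph{Ideal structure of uniform Roe algebras of coarse spaces}, J. Funct. Anal. \textbf{216} (2004), 191--211.

\bibitem[CW05]{CW05}
X.~Chen and Q.~Wang, \emph{Ghost ideals in uniform Roe algebras of coarse spaces}, Arch. Math. \textbf{84} (2005), 519--526.

\bibitem[GQW26]{GQW}
L.~Guo, J.~Qian, and Q.~Wang, \emph{Ultrarank and ideal structure of uniform Roe algebras}, arXiv:2611.34387.

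\bibitem[HLS02]{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem[JNV$^+$20]{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[KR86]{KR}
R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

\bibitem[Kir93]{Kir}
E.~Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group \cstar-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem[L\v{S}Z20]{LSZ}
K.~Li, J.~\v{S}pakula, and J.~Zhang, \emph{Measured asymptotic expanders and rigidity for Roe algebras}, arXiv:2010.10749.

\bibitem[LZZ26]{LZZ}
K.~Li, J.~Zhang, and J.~Zhu, \emph{$K$-theoretic comparison of Roe and quasi-local algebras via projections}, arXiv:2608.22439.

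\bibitem[LS04]{LS}
A.~Lubotzky and Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Discrete geometric analysis, Contemp. Math., vol. 347, Amer. Math. Soc., 2004, pp.~173--189.

\bibitem[Man18]{Man}
V.~Manuilov, \emph{On the \cstar-algebra of matrix-finite bounded operators}, arXiv:1807.11020.

\bibitem[Nis26]{Nis}
H.~Nishikawa, \emph{Embeddings of matrix algebras into the universal Roe algebra}, arXiv:2610.05410.

\bibitem[Osa20]{Osa}
D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem[Oza04]{Oz04}
N.~Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math. \textbf{15} (2004), 501--530.

\bibitem[Oza23]{Oz25}
N.~Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.

\bibitem[RW14]{RW}
J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684.

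\bibitem[STY02]{STY}
G.~Skandalis, J.-L. Tu, and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology \textbf{41} (2002), 807--834.

\bibitem[WZ23]{WZ}
Q.~Wang and J.~Zhang, \emph{Ghostly ideals in uniform Roe algebras}, arXiv:2301.04921.

\end{thebibliography}

\end{document}
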